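# Travelling shock waves of a generalized Degasperis–Procesi equation and their stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all bounded entropy travelling waves of the generalized Degasperis–Procesi equation $u_t-u_{xxt}+4uu_x+\gamma(u-u_{xx})_x=3u_xu_{xx}+uu_{xxx}$. Besides the known continuous waves, there is exactly one discontinuous wave for each speed and each negative integration constant. It joins a constant state or a periodic peakon to a different constant state. The waves that join two saddle points of the travelling wave system, called shock fronts, are all spectrally stable. A front is asymptotically stable in $L^2$, among entropy solutions, whenever the linear waves at both end states travel towards the shock.

## 1. Introduction

The Degasperis–Procesi equation

$$u_t-u_{xxt}+4uu_x=3u_xu_{xx}+uu_{xxx}\tag{1.1}$$

is an integrable shallow water model [1]. Lenells [2] classified its continuous travelling waves, and Arnesen [3] showed that the cuspons in that list do not solve the nonlocal form of the equation. Peakons are orbitally and asymptotically stable under a sign condition on the momentum [4, 5]. Liu, Luo, Wang and Yin [6] recently proved orbital stability of periodic peakons under the same condition. Smooth solitons are orbitally stable [7] and linearly asymptotically stable [8].

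Eq. (1.1) also has discontinuous solutions, for which Coclite and Karlsen [9] developed the entropy theory. The explicit shock waves of Lundmark [10] and of Escher, Liu and Yin [11] decay in time, so they are not travelling waves.

Zhou and Tian [12] studied the generalized equation

$$u_t-u_{xxt}+4uu_x+\gamma(u-u_{xx})_x=3u_xu_{xx}+uu_{xxx}.\tag{1.2}$$

In terms of the speed $c$ and an integration constant $g$, they found smooth solitons for $0<g<(c-\gamma)^2/8$, peakons for $g=0$, and periodic peakons (their "periodic cuspons") for $-(c-\gamma)^2<g<0$. For $g<-(c-\gamma)^2$ their phase portrait has two saddles separated by a singular line, and they obtained no wave.

In this paper we prove three results.

- Eq. (1.2) has exactly one discontinuous entropy travelling wave for each $g<0$, and none for $g\ge0$ (Theorem 3.1).
- For $g<-(c-\gamma)^2$ this wave is a front between the two saddles. Every such front is spectrally stable (Theorem 4.1).
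- In an explicit range, the front attracts, up to a shift, all entropy solutions that start close to it in $L^2$. No smoothness or sign condition is imposed (Theorem 5.1).

Apart from the elementary stationary step, these waves appear to be new, and we know of no earlier stability theorem for a travelling shock of Eq. (1.1).

The closest earlier work is that of Hörmann [13], who constructed discontinuous waves of the Fornberg–Whitham equation by patching two orbits. We use the same idea for existence. The stability proof borrows integrated variables from Goodman [14], exponential weights from Pego and Weinstein [15], and monotone weighted energies from Martel and Merle [16]. It also uses the relative entropy along a shifted shock, as in Leger [17] and Krupa and Vasseur [18].

Section 2 derives the jump conditions, and Section 3 classifies the waves. Sections 4 and 5 treat spectral and nonlinear stability. Section 6 discusses the results.

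## 2. Orbits of system (2.3) and jump conditions

The substitution $x\mapsto x-\gamma t$ turns Eq. (1.2) into Eq. (1.1). We therefore take $\gamma=0$; in general, $c$ is to be replaced by $c-\gamma$. Put

$$G=(1-\partial_x^2)^{-1},\qquad K=(4-\partial_x^2)^{-1},\qquad J=1+3G,\qquad M=1-3K .$$

Then $JM=1$, $KJ=G$, and $\frac14\le M\le1$ on $L^2$. The equation reads

$$u_t+(u^2/2)_x+P_x=0,\qquad P=\tfrac32G(u^2).\tag{2.1}$$

An *entropy solution* is a function $u\in C([0,\infty);L^1_{loc})$, bounded on bounded time intervals, such that for all $m\in\mathbb R$

$$|u-m|_t+\Big(\operatorname{sgn}(u-m)\frac{u^2-m^2}2\Big)_x+\operatorname{sgn}(u-m)P_x\le0 .$$

By the symmetry $u(t,x)\mapsto-u(t,-x)$, we may assume $c\ge0$ throughout.

Let $u=\varphi(x-ct)$ with $\varphi$ bounded, and put $\psi=\varphi-c$ and $z=\psi^2/2$. Then $u$ is a weak solution if and only if $z+P$ is constant. Equivalently, for some constant $g$,

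$$z''=2\varphi^2-c\varphi+g\tag{2.2}$$

in distributions. In particular $z\in C^1$. Where $\varphi$ is smooth and different from $c$, this is the system of [12],

$$\varphi'=y,\qquad y'=\frac{g-c\varphi+2\varphi^2-y^2}{\varphi-c},\tag{2.3}$$

with first integral

$$H=(z')^2-\Theta(\varphi),\qquad \Theta(\varphi)=(\varphi-c)^2(\varphi^2+g).$$

For $g<0$ we set

$$a=\tfrac14\sqrt{c^2-8g},\qquad u_\pm=\tfrac c4\mp a,\qquad b_\pm=u_\pm-c .$$

Then $u_+<0<u_-$, and $u_->c$ if and only if $g<-c^2$. Moreover,

$$\Theta'(\varphi)=4\psi(\varphi-u_-)(\varphi-u_+),\qquad \Theta(u_\pm)=-u_\pm b_\pm^3,\tag{2.4}$$

$$\Theta(\varphi)-\Theta(u_\pm)=(\varphi-u_\pm)^2(\psi^2+2u_\pm\psi+u_\pm b_\pm).\tag{2.5}$$

For $-c^2<g<0$, define $T_g>0$ by $\sqrt{-g}\cosh T_g=c$.

**Lemma 2.1.** *Let $\varphi$ be a bounded entropy travelling wave, and let $I$ be a component of $\{z>0\}$.*

*(1) $\varphi$ is smooth on $I$, except for at most one jump, from $c+d$ down to $c-d$. The values $h_-$ and $h_+$ of $H$ to the left and right of the jump satisfy*

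$$h_+-h_-=4cd^3 .\tag{2.6}$$

*(2) Near a finite endpoint of $I$ we have $H=0$, $\varphi'^2=\varphi^2+g$ and $\varphi''=\varphi$.*

*(3) Suppose that $c>0$, $I\ne\mathbb R$, and $I$ contains no jump. Then one of the following holds:*

- *$g=0$, $I$ is a half-line, and $\varphi=ce^{-|x-x_0|}$ on $I$;*
- *$-c^2<g<0$, $I=(x_0-T_g,x_0+T_g)$, and $\varphi=\sqrt{-g}\cosh(x-x_0)$ on $I$.*

*(4) If $g>-c^2$, the zeros of $z$ are isolated.*

*Proof.* (1) Let $s=\operatorname{sgn}\psi$. Since $P_x=-z'$, the entropy inequality with $m=c$ reads $(sz)'-sz'\le0$. Hence $s$ is nonincreasing on $I$. Where $s$ is constant, (2.2) is a smooth equation for $z$. Since $z'$ is continuous, $h_+-h_-=\Theta(c+d)-\Theta(c-d)=4cd^3$.

(2) At a zero of $z\ge0$ we have $z'=0$, so $H=0$. The two identities follow from this and (2.2).

(3) Part (2) holds on all of $I$. If $\varphi>c$, then $\varphi''>c$, so $\varphi$ can neither equal $c$ at two endpoints nor stay bounded on a half-line. Hence $\varphi<c$. For $g>0$ we get $\varphi=\pm\sqrt g\sinh(x-x_0)$, which is unbounded on $I$. For $g\le0$ we get the two listed solutions.

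(4) Near a zero of $z$, (2.2) gives $z''=c^2+g+o(1)>0$. ∎

Conversely, a bounded piecewise smooth solution of (2.2) whose jumps all go downward is an entropy wave.

## 3. Solitons, peakons and shock wave solutions

**Theorem 3.1.** *Let $c\ge0$ and $g\in\mathbb R$. Up to translation, the bounded entropy travelling waves are as follows.*

*(1) A continuous wave is either smooth, and then it is a constant or a bounded orbit of (2.3), or it is the peakon ($g=0$) or the periodic peakon ($-c^2<g<0$).*

*(2) For $g\ge0$ there is no discontinuous wave. For each $g<0$ there is exactly one. It has a single jump, with $\varphi(0\mp)=c\pm d$, and on $x>0$ it tends monotonically to $u_+$. On $x<0$ it has the following form.*

*(i) If $g<-c^2$, then $d=a$, and $\varphi$ goes monotonically from $u_-$ to $c+a$. For $c=0$ the wave is $\varphi=-a\operatorname{sgn}x$.*

*(ii) If $g=-c^2$, then $d=3c/4$. We have $\varphi=c$ for $x\le x_0$ and $\varphi=c\cosh(x-x_0)$ for $x_0<x<0$.*

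*(iii) If $-c^2<g<0$, then $d=(c-u_+)(-u_+/4c)^{1/3}$. We have $\varphi=\sqrt{-g}\cosh(x-x_0)$ for $x_0-T_g\le x<0$, and $\varphi$ coincides with a periodic peakon of period $2T_g$ for $x\le x_0+T_g$.*

*Here $x_0<0$ is defined by $\sqrt{-g}\cosh x_0=c+d$. For $c>0$, the parts that tend to $u_\pm$ are given by*

$$x=\int_{c\mp d}^{\varphi}\frac{(s-c)\,ds}{\sqrt{\Theta(s)-\Theta(u_\pm)}},\qquad \pm x>0 .\tag{3.1}$$

Part (1) is essentially known [2, 3] and is included for completeness.

*Proof.* If $c=0$, then $z''=4z+g$, so the bounded function $z$ equals $-g/4$. The claims then follow from Lemma 2.1(1). Let $c>0$. Part (1) follows from Lemma 2.1. Suppose that $\varphi$ jumps at $0$, inside the component $I=(\alpha,\alpha')$.

*Left of the jump.* If $\alpha>-\infty$, Lemma 2.1(2) gives $h_-=0$ and $\varphi'(\alpha+)^2=c^2+g$. Thus $g\ge-c^2$.

If $\alpha=-\infty$, then $z''=f(z)$ on $x<0$, where $f$ is strictly increasing and $f(0)=c^2+g$. Suppose $g\ge-c^2$. Then $z$ is convex and bounded, so it tends to a zero of $f$ as $x\to-\infty$, and this zero can only be $0$. It follows that $H=0$ and $\varphi''=\varphi>c$, which contradicts boundedness.

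Hence $g<-c^2$, and $f$ vanishes only at $z_-=b_-^2/2$. The function $(z-z_-)^2$ is convex and bounded, so $z$ has a limit at $-\infty$, which must be $z_-$. Therefore $h_-=-\Theta(u_-)>0$.

*Right of the jump.* In both cases (2.6) gives $h_+>0$. By Lemma 2.1(2), $\alpha'=\infty$. On $x>0$ we have $\varphi<c$ and $(z')^2=h_++\Theta(\varphi)$. Since $z$ is bounded, $|z'|$ cannot eventually stay above a positive constant. This excludes $g\ge0$, for which $\Theta\ge0$.

Let $g<0$. By (2.4), $\Theta$ decreases on $(-\infty,u_+]$, increases on $[u_+,\min(u_-,c)]$, and is nonnegative on $[\min(u_-,c),c]$. Suppose $h_++\Theta(u_+)\ne0$. Then $h_++\Theta$ either has no zero in $(-\infty,c]$, or has two simple zeros and is negative between them. In either case $z$ has at most one turning point, and $|z'|$ is eventually bounded below. This is impossible, so $h_+=-\Theta(u_+)$.

*The size of the jump.* For $g<-c^2$, (2.4) and (2.6) give

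$$4cd^3=\int_{u_+}^{u_-}4(s-c)(s-u_-)(s-u_+)\,ds=4ca^3,$$

so $d=a$. For $-c^2\le g<0$ they give $4cd^3=-u_+(c-u_+)^3$, where $0<-u_+\le c/2$. In every case $c-d>u_+$, and in case (i) also $c+d>u_-$.

It follows that $z'(0)>0$, and this determines $\varphi$ on $I$. Every component with a jump extends to $+\infty$, so there is no jump to the left of $\alpha$. Lemma 2.1(3) and (4) then determine the rest of $\varphi$.

*Existence.* Define $\varphi$ by the stated formulas. Then $z'(0-)$ and $z'(0+)$ are positive, and they are equal by (2.6). Also $z=z'=0$ wherever $\varphi=c$. Thus $z\in C^1$, and (2.2) holds in distributions. The only jump goes downward, so $\varphi$ is an entropy wave. ∎

**Remark 3.1.** We call the wave in case (i) a *shock front*. It exists for $a>3c/4$. It is nondecreasing on $x<0$ and nonincreasing on $x>0$, and $|\psi|$ is bounded below by a positive constant. By linearization of (2.2), it approaches $u_\pm$ at the exponential rates $\sqrt{4+3c/b_\pm}$, both of which exceed $\sqrt2$.

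## 4. Spectral stability of the shock fronts

Fix a shock front. From now on, a prime denotes the derivative on $\mathbb R\setminus\{0\}$ and $\partial$ the distributional derivative on $\mathbb R$. Thus $\partial\varphi=\psi'-2a\delta_0$. We write $\|\cdot\|$ for the $L^2$ norm. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

Put $k=K\partial\varphi$. Applying $M$ to the profile equation $J(\varphi^2/2)-c\varphi=\text{const}$ shows that $z+3cK\varphi$ is constant. Together with Remark 3.1, this gives

$$\psi\psi'+3ck=0,\qquad |\psi'|+|k|+|\varphi-u_\pm|\le Ce^{-\sqrt2|x|}\qquad(\pm x>0).\tag{4.1}$$

Write $u(t,x+X(t))=\varphi(x)+w(t,x)$ and $\sigma=\dot X-c$. Then (2.1) becomes

$$w_t+\partial(JLw+n)=\sigma\,\partial\varphi,\qquad L=\psi+3cK,\qquad n=J(w^2/2)-\sigma w .\tag{4.2}$$

Note that $JLw=\psi w+3G(\varphi w)$. The linearized equation is (4.2) with $n=0$. By (4.1), it implies that $F=Lw$ solves $F_t=\mathcal AF$, where

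$$\mathcal AF=-\psi(JF)'-3c\,\partial GF=-\psi F'-3\varphi\,\partial GF .$$

We consider $\mathcal A$ on $Y_\nu=L^2(e^{2\nu|x|}dx)$, $0\le\nu<1$, with domain $\{F\in Y_\nu:F'\in Y_\nu\}$. No boundary condition is needed at $0$, because $\psi(0-)>0>\psi(0+)$. Since $\mathcal A$ is a bounded perturbation of a transport operator, it generates a $C_0$ semigroup.

At $\pm\infty$, the operator $-\mathcal A$ acts on $e^{\mu x}$ as multiplication by

$$\Omega_\pm(\mu)=b_\pm\mu+\frac{3u_\pm\mu}{1-\mu^2}.$$

The group velocities relative to the shock are

$$\Omega_\pm'(i\xi)=u_\pm\Big(1+3\frac{1-\xi^2}{(1+\xi^2)^2}\Big)-c,$$

and the bracket ranges over $[\frac58,4]$. Hence $\sup_\xi\Omega_+'(i\xi)<0$ always. On the other side, $\inf_\xi\Omega_-'(i\xi)>0$ if and only if

$$a>\tfrac{27}{20}\,c .\tag{4.3}$$

**Theorem 4.1.** *(1) For every shock front, the spectrum of $\mathcal A$ on $L^2$ lies in $\{\operatorname{Re}\lambda\le0\}$. The linearized equation has no nonzero solution $e^{\lambda t}(w(x),\sigma)$ with $w\in L^2$ and $\operatorname{Re}\lambda>0$.*

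*(2) If (4.3) holds, then for every small $\nu>0$ we have $\|e^{t\mathcal A}\|_{Y_\nu\to Y_\nu}\le Ce^{-\kappa t}$.*

The eigenvalue problem will be reduced to the system

$$\psi q'=y_1-\lambda q,\qquad y_1'=y_2+3cq,\qquad y_2'=4y_1-3\lambda q .\tag{4.4}$$

The key fact is that this system can be solved explicitly on $x<0$, and that the decaying solution has monotone modulus.

**Lemma 4.2.** *Let $\operatorname{Re}\lambda\ge0$, $\operatorname{Re}\mu>0$ and $\lambda+\Omega_-(\mu)=0$. Then (4.4) has a solution on $x<0$ of size $O(e^{x\operatorname{Re}\mu})$ for which $|q|$ is positive and nondecreasing.*

*Proof.* Write $U=u_-$ and $b=b_-$, so that $b>0$ and $c=U-b$. Put

$$S=\sqrt{\psi^2+2U\psi+Ub},\qquad E=\exp\Big(b\mu\int_0^x\frac{ds}{\psi}\Big),$$

$$\tau=b+\frac{3U}{\mu^2-1},\qquad N=\frac{(\mu^2-1)\tau}3,\qquad\beta=\tau+2U,\qquad j=(\tau-b)\beta+c\tau .$$

These constants satisfy

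$$\lambda=\mu(\tau-2b),\quad N(\tau-b)=U\tau,\quad j=\mu^2\tau(\tau-b)-b\beta,\quad(\mu^2-1)j=3U\beta+3cN.\tag{4.5}$$

Define

$$\begin{aligned}
q&=E\,[N\tau+\beta\psi+\mu\tau S],\\
y_1&=E\,[\mu\tau\psi^2+\mu j\psi+\mu U\tau(\tau-b)+(\beta\psi+j)S],\\
y_2&=E\,[2\beta\psi^2+\mu^2\tau^2\psi+U\tau(\tau+2b)+\mu\tau(2\psi+\tau)S].
\end{aligned}$$

This form is suggested by the squared eigenfunctions of the Lax pair in [1], but we verify it directly. By (2.5), $\psi\psi'=(\psi-b)S$. So for polynomials $A$ and $Z$ in $\psi$,

$$\psi\,[E(A+ZS)]'=E\big\{b\mu A+(\psi-b)[Z_\psi S^2+(\psi+U)Z]+[b\mu Z+(\psi-b)A_\psi]S\big\}.$$

This rule and (4.5) give $\psi q'+\lambda q=y_1$ and

$$\begin{aligned}
y_1'={}&E\big[2\beta\psi^2+(\mu^2\tau^2+3c\beta)\psi+U\tau(\tau+2b)+3cN\tau+\mu\tau(2\psi+\tau+3c)S\big],\\
y_2'={}&E\big[4\mu\tau\psi^2+\mu(\tau^2+(6U-2b)\tau+4bU)\psi+\mu\tau(3bN+U\tau-4bU)\\
&\quad+(4\beta\psi+\mu^2\tau(\tau+2b)-4b\beta)S\big].
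\end{aligned}$$

By (4.5) again, these equal $y_2+3cq$ and $4y_1-3\lambda q$. The size of the solution follows because $b/\psi-1$ is integrable.

Both $\mu\tau=\lambda+2b\mu$ and $3U/(\mu-\mu^{-1})=\lambda+b\mu$ have positive real part. The second fact implies $|\mu|>1$. Write $q=\mu\tau E\,(S+R_1+\psi R_2)$, where

$$R_1=\frac{U-b/3}{\mu}+\frac{b\mu}3,\qquad R_2=\frac1\mu+\frac{2U}{\mu\tau}.$$

Then $\operatorname{Re}R_1>0$ and $\operatorname{Re}R_2>0$, so $q\neq0$. Also

$$|R_1R_2|=\tfrac13\,|2U+b+c\mu^{-2}|\le U.$$

Since $SS_\psi=\psi+U$,

$$\tfrac12\,\tfrac{d}{d\psi}|S+R_1+\psi R_2|^2\ge SS_\psi+\operatorname{Re}(R_2\overline{R_1})\ge\psi>0 .$$

Both $\psi$ and $|E|$ are nondecreasing in $x$, hence so is $|q|$. ∎

*Proof of Theorem 4.1.* In case (1) take $\nu=0$. In case (2), Taylor's formula gives $\operatorname{Re}\Omega_\pm(i\xi\mp\nu)\ge\kappa\nu$ for all $\xi$ and all small $\nu>0$.

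*Reduction to eigenvalues.* Give $Y_\nu$ the equivalent inner product with weight $(b_\pm/\psi)e^{2\nu|x|}$ on $\pm x>0$. Put $F_\pm=e^{\nu|x|}F\,1_{\pm x>0}$.

Integrating the transport term by parts produces nonpositive boundary terms. In the nonlocal term, the interaction between the two half-lines and the deviation of the coefficient from its limits are Hilbert–Schmidt operators. Hence, for some compact operator $\mathcal C$,

$$\operatorname{Re}\langle(\mathcal A-\mathcal C)F,F\rangle\le-\sum_\pm\int\operatorname{Re}\Omega_\pm(i\xi\mp\nu)\,|\widehat{F_\pm}|^2d\xi .$$

So the growth bound of $\mathcal A-\mathcal C$ is nonpositive in case (1) and negative in case (2).

We use three standard facts [19, Section IV.2]. A compact perturbation of the generator preserves the essential growth bound. Each closed half-plane to the right of that bound contains finitely many spectral points, all eigenvalues. The growth bound is the maximum of the essential growth bound and the spectral bound. It therefore suffices to exclude eigenvalues with $\operatorname{Re}\lambda>0$ in case (1), and with $\operatorname{Re}\lambda\ge0$ in case (2).

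*The eigenfunction on $x<0$.* Let $\mathcal AF=\lambda F$, and put $q=JF$ and $p=Kq$. Then

$$\lambda Mq+\psi q'+3c\,\partial Kq=0 .\tag{4.6}$$

The functions $y_1=3(\lambda p-cp')$ and $y_2=3(\lambda p'-4cp)$ belong to $Y_\nu$ and are continuous at $0$. The triple $(q,y_1,y_2)$ solves (4.4).

The exponents of (4.4) at $-\infty$ are the three roots of $\lambda+\Omega_-(\mu)=0$. For the $\lambda$ under consideration, none lies on $\operatorname{Re}\mu=\nu$. For large positive $\lambda$ they are close to $1$, $-1$ and $-\lambda/b_-$. By continuity in $\lambda$, exactly one root has $\operatorname{Re}\mu>\nu$.

Exponential dichotomies persist under perturbations that tend to zero at infinity [20]. Hence the solutions on $x<0$ in the weighted space form a one-dimensional space, spanned by the solution of Lemma 4.2. In particular, $|q(x)|\le|q(0-)|$ for $x<0$.

*The energy identity.* Multiply (4.6) by $\bar q$, integrate, and take real parts:

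$$\operatorname{Re}\lambda\,\langle Mq,q\rangle_{L^2}+\frac a2\big(|q(0-)|^2+|q(0+)|^2\big)=\frac12\int\psi'|q|^2 .$$

On $x>0$ we have $\psi'\le0$. On $x<0$ we have $\psi'\ge0$, with integral $a-b_-$. So the right side is at most $\frac12(a-b_-)|q(0-)|^2$. Since $b_->0$, we get $q(0\pm)=0$.

By Lemma 4.2, $(q,y_1,y_2)$ then vanishes on $x<0$. It therefore vanishes at $0+$, and hence on $x>0$. Thus $F=0$.

Finally, for a growing solution $e^{\lambda t}(w,\sigma)$ of the linearized equation, $Lw$ lies in the domain of $\mathcal A$ and satisfies $\mathcal ALw=\lambda Lw$. So $Lw=0$ and $\lambda w=\sigma\partial\varphi$. Since $\partial\varphi\notin L^2$, this forces $\sigma=0$ and $w=0$. ∎

## 5. Asymptotic stability of the shock fronts

**Theorem 5.1.** *Let $\varphi$ be a shock front satisfying (4.3). There are constants $\delta_*,C>0$, depending only on $c$ and $g$, with the following property. If $u_0\in L^\infty$ and $\|u_0-\varphi\|\le\delta_*$, then (2.1) has a unique global entropy solution with initial value $u_0$. Moreover, there is a locally Lipschitz function $X$, with $X(0)=0$, such that*

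$$\sup_{t\ge0}\|u(t,\cdot+X(t))-\varphi\|^2+\int_0^\infty|\dot X-c|^2dt\le C\|u_0-\varphi\|^2,$$

$$\lim_{t\to\infty}\|u(t,\cdot+X(t))-\varphi\|=0 .$$

*Proof.* All differential inequalities below are meant in integrated form.

**Step 1. The solution and the shift.** We use standard facts about $u_t+(u^2/2)_x=f$, where $f$ is bounded and Lipschitz in $x$ [21, 22]; see also [9].

- Bounded data have a unique entropy solution, and $\|u(t)\|_\infty\le\|u_0\|_\infty+\int_0^t\|f\|_\infty$.
- Two solutions satisfy $|u_1-u_2|_t+\big(\frac{u_1+u_2}2|u_1-u_2|\big)_x\le|f_1-f_2|$.
- If $f_x\le m^2$ on $[s,t]$, with $m\ge0$, then $u_x(t)\le m+(t-s)^{-1}$ (Oleinik's inequality).

Consider the map that sends $\bar u$ to the solution with $f=-\frac32\partial G(\bar u^2)$. For a time depending only on $\|u_0\|_\infty$, it preserves a ball of $L^\infty$ and is a contraction for the norm $\sup_t\int e^{-|x|/2}|u|\,dx$. This gives local existence and uniqueness for (2.1).

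Since $-P_{xx}\le\frac32u^2$, Oleinik's inequality applies. So for $t>0$, $u(t)$ has one-sided limits and only downward jumps. Let $X$ be a generalized characteristic with $X(0)=0$ [22]. For almost every $t$, $\dot X$ is the mean of the two limits of $u$ at $X(t)$.

Define $w$ and $\sigma$ as in (4.2), and put

$$w_l=w(t,0-),\qquad w_r=w(t,0+),\qquad B=w_l^2+w_r^2 .$$

Then $\sigma=(w_l+w_r)/2$, and $\rho:=(w_l-w_r)/2\ge-a$.

Let $r=G(\varphi w+w^2/2)$. For $x\ne0$, the inequality for the quadratic entropy gives

$$\Big(\frac{w^2}2\Big)_t+\Big((\psi-\sigma)\frac{w^2}2+\frac{w^3}3\Big)_x\le-\frac12\psi'w^2+\sigma\psi'w-3wr_x .\tag{5.1}$$

The jump of the flux in (5.1), from $0-$ to $0+$, equals

$$-a\sigma^2-\big(a+\tfrac23\rho\big)\rho^2\le-\tfrac a6B .\tag{5.2}$$

Testing (5.1) with $e^{-\varepsilon|x|}$, applying Gronwall's lemma and letting $\varepsilon\to0$ shows that $w(t)$ stays in $L^2$.

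By (4.2), $v=Kw$ satisfies $v_t=\dot Xv_x-r_x+\sigma k$. Also $\frac12(4v^2+v_x^2)_t=wv_t+(v_xv_t)_x$. Define

$$\mathsf e=\tfrac12(w^2-12v^2-3v_x^2),\qquad \Phi(w)=\tfrac12\psi w^2+\tfrac{3c}2(4v^2+v_x^2)-3v_x\,\partial G(\varphi w).$$

Combining these identities with (5.1) cancels the term $wr_x$ and gives, for $x\neq 0$,

$$\mathsf e_t+\Big(\Phi(w)-\sigma\mathsf e+\frac{w^3}3-\frac32v_x\,\partial G(w^2)+3\sigma kv_x\Big)_x\le-\frac12\psi'w^2+\sigma(\psi'-3k)w .\tag{5.3}$$

The new flux terms are continuous at $0$, so the flux jump is still (5.2). Since $\int\mathsf e=\frac12\langle Mw,w\rangle$, integration yields

$$\|w(t)\|^2+\int_s^tB\le Ce^{C(t-s)}\|w(s)\|^2,\tag{5.4}$$

with $C$ independent of $u$. As $\|P_x\|_\infty\le C(1+\|w\|^2)$, the solution is global.

**Step 2. A pointwise bound.** Assume from now on that $\|w(t)\|\le\delta\le1$ on $[0,T]$, where $T\ge1$. Put $t_1=\min(t,1)$ and $\Lambda=\sup_{t\le T}t_1\|u(t)\|_\infty$. Oleinik's inequality on $[t-t_1/2,t]$ gives

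$$\partial w\le A+2a\delta_0,\qquad A=C(1+\Lambda)/t_1 .$$

If $w(x)=h>0$, then $w\ge h/2$ on $[x-h/2A,x]$, up to a loss of $2a$ if this interval crosses $0$. If it does cross $0$, then $w_r\ge h/2$. Negative values are treated in the same way, using $[x,x+h/2A]$ and $w_l$. Hence

$$\|w\|_\infty\le CA^{1/3}\|w\|^{2/3}+\min(8a,2\sqrt B).$$

It follows that $\Lambda\le C+C(1+\Lambda)^{1/3}$, so $\Lambda\le C$. Therefore

$$\|w(t)\|_\infty\le C\delta^{2/3}+2\sqrt B\qquad(1\le t\le T).\tag{5.5}$$

In Steps 3–5, all times lie in $[1,T]$.

**Step 3. A weighted energy estimate.** For $0<\eta\le\frac14$ and $R\ge1$, set

$$\chi=\frac{e^{\eta|x|}}{1+e^{\eta(|x|-R)}},\qquad\omega=|\chi'| .$$

Then

$$\tfrac12\le\chi\le e^{\eta\min(|x|,R)},\qquad\omega\le\eta\chi,\qquad|\omega'|\le\eta\omega,\qquad\omega\ge\tfrac\eta4e^{\eta R-\eta||x|-R|}.\tag{5.6}$$

Define

$$\mathcal E=\int\chi\,\mathsf e,\qquad\mathcal D=\int\omega w^2+B,\qquad\mathcal L=\int e^{-|x|/2}w^2 .$$

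Let $\theta$ be $\chi$ or $\omega$, and let $Q$ be $K$, $\partial K$ or $\partial G$. Since $|\theta'|\le\eta\theta$, Young's inequality gives

$$\|\sqrt\theta\,Qf-Q(\sqrt\theta f)\|\le C\eta\|\sqrt\theta f\| .$$

Thus, for small $\eta$, $\mathcal E$ is comparable to $\int\chi w^2$, uniformly in $R$.

Put $f=\sqrt\omega\,w$ and $f_\pm=f1_{\pm x>0}$. Let $\Phi_\pm$ be $\Phi$ with $\varphi$ replaced by $u_\pm$. The commutator bound, (4.1) and the decay of the kernels give

$$\int\chi'\Phi(w)=\int\Phi_+(f_+)-\int\Phi_-(f_-)+O\big(\eta\|f\|^2+\|f\|\mathcal L^{1/2}\big).$$

By Plancherel's theorem,

$$\int\Phi_\pm(f_\pm)=\frac12\int\frac{1+\xi^2}{4+\xi^2}\,\Omega_\pm'(i\xi)\,|\widehat{f_\pm}|^2d\xi .$$

By (4.3), we may therefore fix $\eta$ so small that $\int\chi'\Phi(w)\le-\kappa\int\omega w^2+C\mathcal L$.

Now test (5.3) with $\chi$. By (4.1), the terms containing $\psi'$ or $k$ are at most $C\mathcal L+C\sqrt{B\mathcal L}$. By (5.5), the cubic terms are at most $C(\delta^{2/3}+\sqrt B)\int\omega w^2$. For every $\varepsilon>0$,

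$$\sqrt B\int\omega w^2\le\varepsilon\int\omega w^2+C_\varepsilon B\mathcal E.$$

Using (5.2), we obtain, for $\delta$ below a threshold independent of $R$,

$$\dot{\mathcal E}+\kappa\mathcal D\le C\mathcal L+CB\mathcal E ,\tag{5.7}$$

where $\kappa$ and $C$ are independent of $R$.

**Step 4. Use of the linear decay.** Fix $\nu\in(0,\eta/4]$ as in Theorem 4.1(2), and write $Y=Y_\nu$. For $f\in Y$, set

$$\ell(f)=-\frac1{2a}\int f,\qquad\mathcal If(x)=\int_{-\infty}^x\big(f-\ell(f)\,\partial\varphi\big).$$

The integrand has total mass zero, so $\mathcal I$ is bounded on $Y$. It is injective because $\partial\varphi\notin Y$.

Let $\zeta$ be a smooth cutoff, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$, with $|\zeta'|\le2$. Put $\tilde w=\zeta w$ and $W=\mathcal I\tilde w$. By (5.6), $\|\tilde w\|_Y^2\le C\mathcal D$. By (4.2),

$$\tilde w_t+\partial(JL\tilde w+n_1)=\sigma\,\partial\varphi+n_2,$$

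where

$$n_1=\zeta n+3[\zeta,G](\varphi w),\qquad n_2=\zeta'(JLw+n)+\sigma(\zeta-1)\psi' .$$

Hence $W_t=-JL\tilde w-n_1+\mathcal In_2$. Since $\partial W=\tilde w-\ell(\tilde w)\partial\varphi$, (4.1) gives $L\tilde w=\psi W'+3c\,\partial KW$. So $F=MW$ is a strong solution of

$$F_t=\mathcal AF+M(\mathcal In_2-n_1).$$

The kernels of $[\zeta,G]$ and $\zeta'G$ are bounded by $Ce^{-||x|-R|-||y|-R|}$. By (5.6) and (4.1), the linear terms in $n_1$ and $n_2$ therefore have $Y$-norm at most $Ce^{\nu R-\eta R/2}\mathcal D^{1/2}$. By (5.5), the terms containing $n$ have norm at most $C_R\delta^{2/3}\mathcal D^{1/2}$.

Duhamel's formula, Theorem 4.1(2) and Young's inequality in time now give

$$\int_s^T\|W\|_Y^2\le C_R\|w(s)\|^2+\big(Ce^{-\eta R/2}+C_R\delta^{4/3}\big)\int_s^T\mathcal D .\tag{5.8}$$

**Step 5. The local norm.** For small $\varepsilon>0$, let

$$\theta_0=\big(2-2e^{-|x|/2}-\varepsilon|x|\big)_+,\qquad\theta=|\psi|\theta_0 .$$

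Let $[-l,l]$ be the support of $\theta_0$, and take $R\ge l$. Then $\theta(0)=0$ and $e^{-l/2}\le\varepsilon$. By (5.6),

$$\theta'\psi-\theta\psi'=-\psi^2\operatorname{sgn}(x)\,\theta_0'\le-\kappa e^{-|x|/2}+C\varepsilon\omega .$$

Test (5.1) with $\theta$. By (5.5), the cubic terms are at most $C_\varepsilon\delta^{2/3}\mathcal D$. The two remaining terms satisfy

$$\sigma\int\theta\psi'w-3\int\theta w\,\partial G(\varphi w)\le\varepsilon\mathcal D+C_\varepsilon\|\mathcal Tw\|^2,$$

where $\mathcal Tw=\big(\int\theta\psi'w,\ \theta\,\partial G(\varphi w)\big)\in\mathbb R\times L^2$.

The decay of the kernel of $G$ gives $\|\mathcal T(w-\tilde w)\|^2\le C_\varepsilon e^{-R}\mathcal D$. The operator $\mathcal T$ is compact on $Y$, and $\mathcal I$ is bounded and injective. So for each $\varepsilon'>0$,

$$\|\mathcal Tf\|^2\le\varepsilon'\|f\|_Y^2+C_{\varepsilon,\varepsilon'}\|\mathcal If\|_Y^2\qquad(f\in Y).$$

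Indeed, otherwise there would be unit vectors $f_m$ with $\mathcal If_m\to0$ and $\|\mathcal Tf_m\|^2\ge\varepsilon'$. These converge weakly to $0$, which contradicts compactness.

Apply this to $\tilde w$, with $\varepsilon'$ small in terms of $\varepsilon$. We obtain

$$\int_s^T\mathcal L\le C_\varepsilon\|w(s)\|^2+\big(C\varepsilon+C_\varepsilon e^{-R}+C_\varepsilon\delta^{2/3}\big)\int_s^T\mathcal D+C_\varepsilon\int_s^T\|W\|_Y^2,\tag{5.9}$$

with $C$ and $C_\varepsilon$ independent of $R$.

**Step 6. Stability.** Insert (5.8) and (5.9) into (5.7), and use $B\mathcal E\le C_R\delta^2\mathcal D$. This gives

$$\mathcal E(T)+\kappa\int_s^T\mathcal D\le C_{\varepsilon,R}\|w(s)\|^2+\big(C\varepsilon+C_\varepsilon e^{-\eta R/2}+C_{\varepsilon,R}\delta^{2/3}\big)\int_s^T\mathcal D .$$

Choose $\varepsilon$, then $R$, and then $\delta$, so that the bracket is at most $\kappa/2$. Then

$$\|w(T)\|^2+\int_s^T\mathcal D\le C\|w(s)\|^2\qquad(1\le s\le T).\tag{5.10}$$

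By (5.4) and (5.10), the assumption $\|w\|\le\delta$ on $[0,T]$ implies $\|w\|\le C\|w(0)\|$ on $[0,T+1]$, with $C$ independent of $T$. For small $\delta_*$, the assumption holds on $[0,1]$ by (5.4), and hence for all $T$ by induction. Since $\sigma^2\le B$, the first claim of the theorem follows.

**Step 7. Convergence.** By (5.10), both $B$ and $\mathcal L\le C\mathcal D$ are integrable on $[1,\infty)$. Apply (5.7) with an arbitrary $R'$ in place of $R$, and call the corresponding weight $\chi_{R'}$. Gronwall's lemma and division by $e^{\eta R'}$ give

$$\sup_{t\ge1}\int_{|x|>R'}w^2\le C\int e^{-\eta R'}\chi_{R'}\,w(1)^2+Ce^{-\eta R'} .$$

By dominated convergence, the right side tends to $0$ as $R'\to\infty$.

Since $\mathcal D$ is integrable, $w(t_m)\to0$ in $L^2_{loc}$ along some sequence $t_m\to\infty$. The tail bound upgrades this to convergence in $L^2$. Now (5.10) with $s=t_m$ gives $\|w(t)\|\to0$. ∎

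## 6. Discussion

The singular line $\varphi=c$ separates the two saddles, so no orbit of (2.3) joins them. An entropy shock can cross this line. By (2.6), for $c>0$ each crossing raises the first integral, and this is why a wave has at most one jump and no periodic wave has any.

For a shock front, the jump $2a$ at the shock equals the difference of the end states. The speed $c=2(u_-+u_+)$ is the Rankine–Hugoniot speed of the long wave limit $u_t+4uu_x=0$. Allowing both signs of $c$, the results read as follows in terms of the end states $u_->0>u_+$.

- A shock front exists, and is spectrally stable, for $\frac12<|u_+|/u_-<2$.
- It is asymptotically stable in $L^2$ for $\frac{11}{16}<|u_+|/u_-<\frac{16}{11}$.

The second range is exactly the one in which all group velocities point strictly towards the shock. For the other fronts, some linear waves stand still or move away from the shock, and Step 3 fails. We have not proved nonlinear stability of those fronts, and we make no stability claim for the waves of Theorem 3.1(2)(ii) and (iii).
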